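\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[On volumes of superconformal orbits]{On volumes of infinite-dimensional superconformal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Co}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
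\newcommand{\DD}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
We construct the Berezin integral over the infinite-dimensional symplectic supermanifolds of the super-Schwarzian theories with extended supersymmetry, and we calculate their volumes. These supermanifolds are the vacuum orbits attached to the superalgebras $\mathfrak{osp}(\NN|2)$, $\mathfrak{psl}(2|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. We prove that the Duistermaat--Heckman formula holds for all of them exactly. This establishes the partition functions predicted by Stanford and Witten ($\NN=2$), by Heydeman, Iliesiu, Turiaci and Zhao ($\NN=4$), and by Heydeman, Shi and Turiaci (the other cases), including the ground state degeneracy and the gap for $\NN=4$.

When the Boltzmann factor is removed, the volume has a finite limit. The limit is nonzero if and only if the regularized index of the orbit is nonnegative. This is an infinite-dimensional counterpart of the criteria found by Voronov for projective superspaces and by Serganova and Sherman for Grassmann supermanifolds.
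\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the Berezin integral is not positive, the first question about the volume of a supermanifold is whether it differs from zero. Prompted by a question of Witten, Voronov~\cite{V} studied the volumes of the classical supermanifolds. He found that, after division by a Gaussian factor, they are governed by the \emph{index}, that is, by the number $n-m$ for dimension $n|m$. For instance, the Liouville volume of $\mathbf{CP}^{n|m}$ is nonzero exactly when the index is nonnegative. Serganova and Sherman~\cite{SS} proved the same criterion for Grassmann supermanifolds, and results of this kind now underlie the Sylow theory of supergroups~\cite{SV,SSV}. An index can stay finite when both dimensions are infinite, and Voronov proposed that the theory should extend to infinite dimensions. We carry out such an extension for a family of supermanifolds whose volumes are much used in physics.

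The even prototype is the coadjoint orbit $\mathrm{Diff}(S^1)/PSL_2(\RR)$ of the Virasoro group. The integral $\int e^{-H/T}dV$ over it, where $H$ generates rotations, is the partition function of the Schwarzian theory. Stanford and Witten~\cite{SW} evaluated it by a formal application of the Duistermaat--Heckman theorem. They did the same for the superanalogs introduced in~\cite{FGMS}; see also~\cite{MTV}. The case of $\NN=4$ supersymmetries was treated in~\cite{HITZ}, and all the other superconformal groups in~\cite{HST}. For $\NN=2$ and $\NN=4$ the answers have a feature without an even analog: they contain a term independent of $T$. In the theory of nearly supersymmetric black holes this term counts the ground states.

These derivations do not define the integral. For the Virasoro orbit the measure was constructed, and its mass calculated, by Bauerschmidt, Losev and Wildemann~\cite{BLW}, following Belokurov and Shavgulidze~\cite{BS}. We know of no such result for $\NN\ge2$. The method of~\cite{BLW} rests on the quasi-invariance of a positive measure under diffeomorphisms. Here there is no positivity, and for most of our supergroups there is no group of reparametrizations either, because the superconformal algebra is nonlinear.

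We define the integral in the way that is usual for a manifold, by charts. There are charts in which the Hamiltonian is that of free fields, so that $e^{-H}dV$ has a standard meaning as a Wiener measure times a Gaussian Berezin integral. We prove that these Gaussian integrals agree on overlaps (Theorem~\ref{th.chart}) and glue to a convergent integral of cylinder functions over the orbit (Theorem~\ref{th.int}). The main result is the formula for the total volume (Theorem~\ref{th.vol}). It confirms the predictions of~\cite{SW,HITZ,HST} for every extended superconformal algebra with positive kinetic energy. For the small $\NN=4$ algebra, with an $SU(2)$ twist by the angle $\phi$, it reads
\begin{equation}\label{eq.n4}
Z=2T\cot\frac\phi2\sum_{\phi'\in\phi+2\pi\ZZ}\frac{\phi'}{(\pi^2-\phi'^2)^2}\;e^{(\pi^2-\phi'^2)/T}.
\end{equation}
Letting $T\to\infty$ gives the Liouville volume itself, which turns out to obey the index criterion (Theorem~\ref{th.index}).

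The proof obtains both the gluing and the volume from one object, the heat kernel of the complex supergroup. The propagator is an inverse Laplace transform of this kernel, and the volume is the coefficient of its singularity at $-1\in SL_2$. No Plancherel formula is needed, and the ground states require no separate treatment.

Several ingredients have precedents. Free fields on Virasoro orbits go back to~\cite{AS}. For $SL_2$ our propagator is Yor's formula for an exponential functional of Brownian motion~\cite{Yor}, whose relation to hyperbolic heat kernels is classical. Closed curves are assembled from invariant propagators in~\cite{KS,Yang}. Supersymmetric propagators and wave functions have been derived, at the physical level of rigor, in~\cite{LMRS,BMM} and by G.~Lin~\cite{Lin}, who describes the $\NN=2$ and $\NN=4$ theories as constrained particles on the supergroup, as we do.

Section~\ref{sec.local} introduces the orbits and deals with the integral in a chart. Section~\ref{sec.vol} contains the global integral and the volumes, and Section~\ref{sec.concl} some comments. The heat kernel is constructed in Appendix~\ref{sec.heat}.

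\section{Superconformal orbits and Gaussian integrals}\label{sec.local}

\subsection{The supergroups and their volume elements}
Let $\g$ be one of the following complex Lie superalgebras.
\[
\begin{array}{c|c|c|c|c}
\g&\m&V&\NN&\varkappa\\ \hline
\mathfrak{osp}(\NN|2),\ \NN\ge2&\mathfrak{so}(\NN)&\CC^{\NN}&\NN&\frac12(\NN-2)(\NN-3)\\
\mathfrak{psl}(2|2)&\mathfrak{su}(2)&\CC^2\oplus\CC^2&4&-2\\
D(2,1;\alpha),\ \alpha>0&\mathfrak{so}(4)&\CC^4&4&1\\
G(3)&\g_2&\CC^7&7&3\\
F(4)&\mathfrak{so}(7)&\CC^8&8&8
\end{array}
\]
The even part of $\g$ is $\mathfrak{sl}_2\oplus\m_\CC$ with $\m$ compact, and the odd part is $\CC^2\otimes V$, where $V$ is an orthogonal representation of dimension $\NN$. The number $\varkappa=3+\dim\m-2\NN$ is the index of $\g$. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. We normalize the invariant form by $(e,f)=1$, $(h,h)=2$. It is then positive definite on $\m$. (For $D(2,1;\alpha)$ this condition singles out the copy of $\mathfrak{sl}_2$. For the two remaining superconformal series, which are discarded in~\cite{HST} as nonunitary, the form on $\m$ is indefinite.)

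Fix a compact connected group $M$ with Lie algebra $\m$ whose action on $V$ lifts to the spin group. Let $\mathfrak t/\Lambda$ be a maximal torus. The roots $\alpha$ of $M$, the half-sum $\rho_M$ of the positive roots, and the weights $\mu$ of $V$ are regarded as real linear forms on $\mathfrak t$. The nonzero weights, with multiplicities, are $\pm\mu_1,\dots,\pm\mu_l$, where $l=[\NN/2]$. The corresponding odd roots of $\g$ are isotropic, which means that $|\mu_j|^2=\frac12$. The spinor character of $M$ is the class function
\[
\delta(e^y)=2^{\NN/2}\prod_{j=1}^l\cos\frac{\mu_j(y)}2,\qquad y\in\mathfrak t .
\]

Let $G$ be the supergroup with body $SL_2(\RR)\times M$ and complex Lie superalgebra $\g$, and let $G_\CC$ be its complexification. Functions are complex-valued and the odd variables satisfy no reality condition. A letter such as $\zeta$ denotes a combination of odd vectors with odd coefficients, so that no signs arise in calculations with it.

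The eigenvalues of $\ad h$ give a grading $\g=\g^{-2}\oplus\dots\oplus\g^2$. Let $N_\pm$ be the subgroups with Lie superalgebras $\g^{\pm1}\oplus\g^{\pm2}$, and put
\[
N_0=e^{\RR f},\quad L=e^{\RR h}\times M,\quad P=N_+L,\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad z=w^2 .
\]
The group $N_0$ is central in $N_-$, and $\Ad z$ is the parity automorphism. We write the body of a point $k$ as $sm$, with
\[
s=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad c=\frac{A+D}2,\qquad r=\frac2B ,
\]
and denote by $G^+$ the open part of $G$ where $B>0$. Where $D>0$, there are Gauss coordinates
\[
k=e^{ae+\eta}\,\ell\,e^{bf+\zeta},\qquad \ell=e^{xh}m,\quad\eta\in\g^1,\quad\zeta\in\g^{-1}.
\]
In them $B=ae^{-x}$, $D=e^{-x}$ and $c=\cosh x+\frac12abe^{-x}$. With $\rho_0=1-\NN/2$, the bi-invariant volume element is
\[
dk=da\,db\,d\sigma,\qquad d\sigma=\mathrm{const}\cdot e^{-2\rho_0x}\,dx\,dm\,D(\eta,\zeta).
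\]
In the spirit of~\cite{V}, we fix the constant by requiring that $e^{-(X,X)/2}$ have integral $1$ over $\g^1\oplus(\RR h\oplus\m)\oplus\g^{-1}$ with respect to the value of $d\sigma$ at the unit. The invariant volume element on $G/N_0$ is $d\dot k=da\,d\sigma$.

The \emph{components} of a function on a supergroup are the functions on the body obtained from it by applying an invariant differential operator and restricting. On a semialgebraic domain (with $e^x$ regarded as an algebraic coordinate), a function is \emph{rapidly decreasing} if its coefficients and all their derivatives vanish at the boundary and at infinity faster than any power. It is \emph{tempered} if each of them grows at most as a power. Compactly supported functions are dense among the rapidly decreasing ones. Therefore regular rational changes of variables in integrals of rapidly decreasing densities produce no boundary terms.

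\subsection{Recollection of the orbit and the Hamiltonian}
Call a curve $k(t)$ in $G$ \emph{horizontal} if $(f,k^{-1}k')=1$. This is a condition on its image in $\Co=G/N_-$. On the body it says that the vector $(B,D)\in\RR^2$ rotates so that $DB'-BD'=1$. The \emph{vacuum orbit} $\OO$ consists of the horizontal curves in $\Co$ which satisfy $k(t+T)=k(t)z$ and make one half-turn in time $T$, taken modulo left translations by $G$. We also allow a twist, $k(t+T)=k(t)zm$ with $m\in M$.

A horizontal curve in $\Co$ has a lift to $G$ for which $k^{-1}k'$ has no component in $\g^1$. Using this lift, set
\begin{equation}\label{eq.H}
H=\frac12\int_0^T(k^{-1}k',k^{-1}k')\,dt .
\end{equation}
The lift is unique up to $k\mapsto ke^{b(t)f}$, which adds the total derivative $b'$ to the density of $H$. So $H$ is a function on $\OO$. It is the super-Schwarzian action; compare~\cite[\S2.2]{HST} and~\cite{Lin}.

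\begin{example}
For $\g=\mathfrak{sl}_2$, horizontality means $a'=e^{2x}$. The density of $H$ is $x'^2=\frac14(a''/a')^2$. Up to a total derivative, it is $-\frac12$ times the Schwarzian derivative of $a(t)$.
\end{example}

By Drinfeld--Sokolov reduction, $\OO$ is symplectic and $H$ generates the shifts of $t$. For $\mathfrak{osp}(2|2)$ and $\mathfrak{psl}(2|2)$ it is the vacuum coadjoint orbit of the $\NN=2$ and the small $\NN=4$ superconformal algebra. In general one has the nonlinear superconformal algebras of~\cite{KW}. These facts motivate the definitions below but are not used in the proofs.

\subsection{The Gaussian integral in a chart}\label{sub.gauss}
The group $P$ is embedded in $\Co$ as the open set $D>0$. We call it the \emph{standard chart}; its translates cover $\Co$. A horizontal curve $p=n\ell$ in it, with $n\in N_+$, satisfies
\begin{equation}\label{eq.ode}
n^{-1}n'=\Ad\ell\,(e+\psi),\qquad \psi(t)\in\g^1 .
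\end{equation}
It is determined by its initial point and the unconstrained fields $\ell(t)$ and $\psi(t)$. The lift required in~\eqref{eq.H} is $pe^{\zeta}$ with $[\zeta,e]=\psi$. With $J=\ell^{-1}\ell'$ it gives
\[
H=\frac12\int\bigl((J,J)+(\psi,\zeta')\bigr)\,dt .
\]
This is the free field realization (the Miura transformation), in which $J$ is a current and $\psi$ is a free fermion~\cite{AS,KW}. The formal Liouville measure is invariant under translations of $\ell$ and $\psi$. So $e^{-H}dV$ means the Wiener measure for $\ell$ times the Gaussian Berezin integral for $\psi$.

Recall how the latter is defined on an interval. Let $\mathcal S$ be the space of functions on $N_-$ that are multiplied by $e^b$ under translation by $e^{bf}$. It is the Grassmann algebra in the variables $\zeta$. For $\theta\in\g^{-1}$, let $\gamma(\theta)$ be the right-invariant vector field on $N_-$. On $\mathcal S$ these fields satisfy the Clifford relations $[\gamma(\theta),\gamma(\theta')]=-(e,[\theta,\theta'])$. The Gaussian integral takes values in this Clifford algebra:
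\begin{equation}\label{eq.wick}
\bigl\langle(\theta_1,\psi(t_1))\cdots(\theta_j,\psi(t_j))\bigr\rangle=\gamma(\theta_1)\cdots\gamma(\theta_j),\qquad t_1<\dots<t_j .
\end{equation}
The scalar part of $\langle\exp\int(\theta,\psi)\,dt\rangle$ is then
$\exp\bigl(-\frac12\iint_{t<t'}(e,[\theta(t),\theta(t')])\bigr)$.
This is what one gets by completing the square in $e^{-H}$ for antiperiodic fields.

A \emph{test function} is a function of the Gauss coordinates of the form
\[
F=e^{-\lambda a+b}\,u(\eta,\ell,\zeta),\qquad\lambda>0,
\]
where $u$ is smooth and $e^{-\rho_0x}u$ has bounded coefficients. We regard it as a function on $P$ with values in $\mathcal S$. The integral of $F$ over the horizontal arcs of duration $t$ issuing from $p$ is, by definition,
\begin{equation}\label{eq.S}
(S_tF)(p)=e^{-t|\rho_M|^2/2}\;\mathbf E\Bigl[e^{-\rho_0(x(t)-x(0))}\,\bigl\langle F(p(t))\bigr\rangle\Bigr].
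\end{equation}
Here $\ell(t)$ is the Brownian motion on $L$ and $p(t)$ is the solution of~\eqref{eq.ode}, expanded in iterated integrals of $\psi$. The factor with $\rho_0$ cancels along a closed curve. The factor with $\rho_M$ is the usual normalization for loop group orbits (cf.~\cite{Fr}); see the remark after Theorem~\ref{th.vol}.

Let us check that~\eqref{eq.S} converges. Let $\Omega$ be the quadratic Casimir operator, and let $\sum e_i\otimes f^i$ be the part of the Casimir tensor in $\g^1\otimes\g^{-1}$, so that $\psi=\sum e_i(f^i,\psi)$. Moving the elements of positive degree to the left gives
\[
\Omega=\tfrac12h^2-\rho_0h+\Omega_\m+2ef+2\sum e_if^i .
\]
Put $\LL=\frac12\bigl(\Omega+\frac12\rho_0^2-|\rho_M|^2\bigr)$. As $\Omega$ is bi-invariant, it can be inserted between the factors $P$ and $N_-$. Thus in Gauss coordinates
\begin{equation}\label{eq.L}
\begin{aligned}
\LL&=\tfrac14(\partial_x-\rho_0)^2+\tfrac12(\Delta_M-|\rho_M|^2)+W,\\
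W&=e^{2x}\partial_a\partial_b+e^x\sum(\Ad m\,e_i)\,\gamma(f^i),
\end{aligned}
\end{equation}
where $\Ad m\,e_i$ acts as a left-invariant field on $N_+$.

On test functions with a given $\lambda$, the operator $W$ is a matrix function of $\ell$ of the form $-\lambda e^{2x}+O(e^x)$. By~\eqref{eq.ode} and~\eqref{eq.wick}, $\langle F(p(t))\rangle$ is obtained by applying to $F$ the ordered exponential of $W$ along the path $\ell$. This series converges for every continuous path. The norm of its sum is at most $\exp\int(-\lambda e^{2x}+\mathrm{const}\cdot e^x)\,dt\le e^{\mathrm{const}\cdot t}$. Hence~\eqref{eq.S} is the Feynman--Kac formula for a matrix potential bounded above. So $S_t$ is a semigroup on test functions, $S_tF$ is smooth for $t>0$, and $\partial_tS_tF=\LL S_tF$.

By construction, $S_t$ commutes with left translations by $P$ and with right translations by $N_-$. Our first aim is to prove its invariance under the whole of $G$.

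\subsection{The heat kernel and the propagator}
For $v\in\CC$ put
\begin{multline}\label{eq.E}
E_t(v,e^y)=t^{-\varkappa/2}\sum_{y'\in y+\Lambda}e^{-(v^2+|y'|^2/2)/t}\\
\times\prod_{\alpha>0}\frac{\alpha(y')/2}{\sin(\alpha(y')/2)}\;
\prod_\mu\frac{\sinh\frac12(v+i\mu(y'))}{\frac12(v+i\mu(y'))}\,,
\end{multline}
where the last product is over all $\NN$ weights of $V$. Let $\mathcal U\subset G_\CC$ be the open part where $c\notin(-\infty,-1]$. On it $c=\cosh v$ with $|\mathrm{Im}\,v|<\pi$. For $\lambda>0$ let $X_\lambda\subset\mathcal U$ be the cycle given in Gauss coordinates by $a\in\CC$, $b=\lambda\bar a$, $\ell\in L$. We equip it with the volume element $\frac\lambda\pi\,d^2a\,d\sigma$. On this cycle $c\ge\cosh x$ and $c\ge\sqrt\lambda\,|a|$.

\begin{prop}\label{pr.heat}
For $t>0$ there is a holomorphic, conjugation invariant function $\Phi_t$ on $\mathcal U$ whose restriction to the body is $\frac v{\sinh v}E_t(v,m)$. It has the following properties.

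\emph{(a)} $\partial_t\Phi_t=\LL\Phi_t$.

\emph{(b)} Each component of $\Phi_t$ is a finite sum of terms $Q(s)\varphi(c,m)$, where $Q$ is a polynomial and $\varphi$ is holomorphic. As $c\to\infty$ in the cut plane, $\varphi$ and its derivatives decrease faster than any power of $c$, locally uniformly in $m$ and $t$.

\emph{(c)} Let $F_t$, $0\le t\le t_0$, be a smooth family of functions on $X_\lambda$ whose coefficients are uniformly bounded by a power of $c$. Then $\int_{X_\lambda}\Phi_tF_t\to F_0(1)$ as $t\to0$.
\end{prop}

The proof is given in the Appendix. Define the \emph{propagator} on $G^+$ by
\begin{equation}\label{eq.K}
K_t(k)=\frac1{2\pi i}\int\Phi_t(ke^{bf})\,e^b\,db .
\end{equation}
Since $c(ke^{bf})=c+b/r$, the integrand has a cut along a left half-line of the real axis. The integral is taken upwards along a vertical line to the right of the cut.

\begin{prop}\label{pr.K}
The function $K_t$ is invariant under conjugation by $N_-$, and
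\begin{equation}\label{eq.equiv}
K_t(ke^{bf})=K_t(e^{bf}k)=e^{-b}K_t(k).
\end{equation}
Each component of $K_t$ is a finite sum of terms
\begin{equation}\label{eq.comp}
Q(s)\,e^{-rc}\,\vartheta(r,m),
\end{equation}
where $Q$ is a polynomial and $\vartheta$ is rapidly decreasing as $r\to0$ and as $r\to\infty$.
\end{prop}

\begin{proof}
The first two assertions hold because $\Phi_t$ is invariant and $N_0$ is central in $N_-$. For $\varphi$ as in Proposition~\ref{pr.heat}(b), put
\[
\tilde\varphi(r,m)=\frac1{2\pi i}\int_{i\RR}\varphi(c',m)\,e^{rc'}dc' .
\]
This is a Schwartz function of $r\in\RR$. It vanishes for $r\le0$, as one sees by moving the contour to the right. Right-invariant operators commute with the integral~\eqref{eq.K}. After applying one of them and substituting $b=r(c'-c)$, we get terms~\eqref{eq.comp} with $\vartheta=r^j\partial_r^i\tilde\varphi$. Left-invariant operators are combinations of right-invariant ones with coefficients polynomial in $s$.
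\end{proof}

On the body of $P$ we have $r=2e^x/a$ and $c=\cosh x$. Since $r^je^{-rc}=O(c^{-j})$ for every $j$, the function $K_t$ is rapidly decreasing on the domain $a>0$, $b=0$ of the Gauss coordinates.

\subsection{Independence of the chart}

\begin{theorem}\label{th.chart}
For every test function $F$,
\begin{equation}\label{eq.kernel}
(S_tF)(k)=\int K_t(k^{-1}k')\,F(k')\,d\dot k',
\end{equation}
where $k'\in G/N_0$ runs over the points above the standard chart with $k^{-1}k'\in G^+$. Moreover, for all $k\in G^+$,
\begin{equation}\label{eq.CK}
K_{t+t'}(k)=\int K_t(k')\,K_{t'}(k'^{-1}k)\,d\dot k'.
\end{equation}
This integral is over the domain where both $k'$ and $k'^{-1}k$ lie in $G^+$, and the integrand is rapidly decreasing there.
\end{theorem}

The kernel in~\eqref{eq.kernel} depends only on $k^{-1}k'$. So all translates of the standard chart lead to the same kernel, and \emph{the Gaussian integrals agree on overlaps}.

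\begin{proof}
Both sides of~\eqref{eq.kernel} commute with left translations by $P$ and right translations by $N_-$. We may therefore take $k=1$. We show that both sides then equal $\int_{X_\lambda}\Phi_tF$. Note that $|e^{-\lambda a+b}|=1$ on $X_\lambda$.

For $0<\tau\le t$ put $I(\tau)=\int_{X_\lambda}\Phi_\tau\cdot S_{t-\tau}F$. The operator $\LL$ is formally symmetric with respect to $dk$. On $X_\lambda$ it is still given by~\eqref{eq.L}, with $\partial_b=\lambda^{-1}\partial_{\bar a}$. Insert into $I$ a cutoff $\chi=\chi(x/R)$ equal to $1$ for $|x|\le R$. By Proposition~\ref{pr.heat}(a), the derivative in $\tau$ is then
\[
\int_{X_\lambda}\bigl(\chi\LL\Phi_\tau-\LL(\chi\Phi_\tau)\bigr)\,S_{t-\tau}F .
\]
By part (b) this tends to zero as $R\to\infty$, locally uniformly in $\tau\in(0,t]$. Hence $I$ is constant, and part (c) gives
\[
(S_tF)(1)=\int_{X_\lambda}\Phi_tF .
\]

Now fix $\ell$. By (b), the coefficients of $\Phi_t$ in $\eta,\zeta$ are finite sums of terms $a^ib^jg(ab)$. Here $g(\xi)=\int_0^\infty\tilde g(r)e^{-r\xi}dr$, and $\tilde g$ is rapidly decreasing at $0$ and at $\infty$. It remains to prove that
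\begin{multline}\label{eq.hankel}
\int_0^\infty\!da\,\frac1{2\pi i}\int_{i\RR}a^ib^jg(ab)\,e^{-\lambda a+b}\,db\\
=\frac\lambda\pi\int_\CC a^ib^jg(ab)\,e^{-\lambda a+b}\Big|_{b=\lambda\bar a}\,d^2a .
\end{multline}
For positive $\lambda',\lambda''$ we have, by Laplace inversion and by Gaussian integration,
\begin{align*}
\int_0^\infty\!da\,\frac1{2\pi i}\int_{i\RR}g(ab)\,e^{-\lambda'a+\lambda''b}\,db
&=\int_0^\infty\tilde g(r)\,\frac{e^{-\lambda'\lambda''/r}}r\,dr,\\
\frac\lambda\pi\int_\CC e^{-rab-\lambda'a+\lambda''b}\Big|_{b=\lambda\bar a}\,d^2a
&=\frac{e^{-\lambda'\lambda''/r}}r\,.
\end{align*}
Apply $(-\partial_{\lambda'})^i\partial_{\lambda''}^j$ to both identities and set $\lambda'=\lambda$, $\lambda''=1$. Then integrate the second against $\tilde g(r)\,dr$; the double integral converges absolutely. This gives~\eqref{eq.hankel}, and hence~\eqref{eq.kernel}.

For~\eqref{eq.CK}, we can use~\eqref{eq.equiv} to assume that $k$ lies above the standard chart and has $b=0$. The domain of integration is then the part $0<a'<a$ of that chart. The integrand is rapidly decreasing there, by the observation after Proposition~\ref{pr.K}. The identity $S_{t+t'}=S_tS_{t'}$ shows that the two sides of~\eqref{eq.CK} have equal integrals against all test functions. They coincide by the uniqueness of the Laplace transform in $a$.
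\end{proof}

\section{The integral over the orbit and the volumes}\label{sec.vol}

\subsection{Gluing the arcs}
A closed curve does not fit into one chart, but each of its proper arcs does. Choose times $t_0<\dots<t_n=t_0+T$ with $n\ge2$. Let $\QQ_n$ be the supermanifold of collections $k_0,\dots,k_{n-1}\in G/N_0$ with $k_i^{-1}k_j\in G^+$ for $i<j$, taken modulo $G$. Put $k_n=k_0zm$, and suppose for the moment that $\delta(m)\ne0$.

A \emph{cylinder function} $O$ on the orbit is a $G$-invariant function of the points $k(t_0),\dots,k(t_{n-1})\in\Co$ which is tempered on $\QQ_n$. Examples are the products of the usual bilocal observables, that is, of matrix elements of the $\ell\in L$ defined by $k_i^{-1}k_j\in N_-w\ell N_-$. Multiplying the Gaussian integrals for the $n$ arcs, we arrive at the definition
\begin{equation}\label{eq.def}
\int_\OO O\,e^{-H}dV:=\frac1{\delta(m)}\int_{\QQ_n}O\,\prod_{i=1}^nK_{t_i-t_{i-1}}(k_{i-1}^{-1}k_i)\;\frac{d\dot k_0\cdots d\dot k_{n-1}}{dk}\,.
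\end{equation}
By~\eqref{eq.equiv}, the integrand does not depend on the representatives $k_i$.

The factor $1/\delta(m)$ has a simple origin. The Gaussian integral over antiperiodic fermions with the twist $m$ is the trace of~\eqref{eq.wick}, multiplied by the spin lift of $m$, in the spinor module. (The trace is normalized so that the unit has trace $2^{\NN/2}$.) Integration over the variables $\zeta$ in~\eqref{eq.def} takes the trace in $\mathcal S$ instead; the element $z$ turns the supertrace into a trace. As $\mathcal S$ is the regular representation of the Clifford algebra, this multiplies the answer by $\delta(m)$.

\begin{theorem}\label{th.int}
The integral~\eqref{eq.def} converges. It does not change under a cyclic renumbering of the times, or when one adds times on which $O$ does not depend. Hence it defines a linear functional on the algebra of cylinder functions, invariant under the shifts of $t$.
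\end{theorem}

\begin{proof}
Translating the Gauss coordinates by $w$, we see that the points of $G^+/N_0$ are uniquely represented as $e^{bf}k$ with $k$ in
\[
\Sigma=\{e^{\zeta}w\ell e^{\zeta'}\mid\zeta,\zeta'\in\g^{-1},\ \ell\in L\},
\]
and that $d\dot k=db\,d\sigma$. Use $G$ to make $k_0=1$ and $k_1\in\Sigma$. Then
\[
\QQ_n\cong\{0=b_1>b_2>\dots>b_{n-1}\}\times\Sigma^{n-1},
\]
with the volume element $db_2\cdots db_{n-1}\,d\sigma_1\cdots d\sigma_{n-1}$. For the $i$th factor in~\eqref{eq.def}, multiplication of matrices gives
\begin{gather*}
r_1=2e^{x_1},\quad c_1=0;\qquad r_n=2e^{x_{n-1}},\quad r_nc_n=-b_{n-1}\ge0;\\
r_i=\frac{2e^{x_{i-1}+x_i}}{b_{i-1}-b_i},\quad c_i=\cosh(x_i-x_{i-1})\qquad(1<i<n).
\end{gather*}
By~\eqref{eq.comp}, the product decreases faster than any power of the quantities $r_i^{\pm1}$ and $e^{|x_i-x_{i-1}|}$. Products of these quantities bound all $e^{|x_i|}$ and $(b_{i-1}-b_i)^{\pm1}$. Differentiation brings in only tempered factors. So the integrand is rapidly decreasing on $\QQ_n$.

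The map $(k_0,\dots,k_{n-1})\mapsto(k_1,\dots,k_n)$ and its inverse are regular rational transformations of $\QQ_n$. They preserve the volume element. They also respect the product of the propagators, because $K_t$ is invariant under conjugation by $zm$. This proves the cyclic symmetry. Finally, let $n\ge3$ and suppose that $O$ does not depend on one of the points. We may assume that it is $k_{n-1}$, and then we integrate it out by~\eqref{eq.CK}.
\end{proof}

\subsection{Formula for the volume}
Denote by $Z(T,m)$ the integral~\eqref{eq.def} of $O=1$.

\begin{theorem}\label{th.vol}
For all $T>0$,
\begin{multline}\label{eq.Z}
Z(T,e^y)=\Bigl(\frac{\sqrt2}\pi\Bigr)^{\NN}T^{-\frac12\ind G}\sum_{y'\in y+\Lambda}e^{(\pi^2-|y'|^2/2)/T}\\
\times\prod_{\alpha>0}\frac{\alpha(y')/2}{\sin(\alpha(y')/2)}\;
\prod_{j=1}^l\frac{\cos(\mu_j(y')/2)}{1-\mu_j(y')^2/\pi^2}\,.
\end{multline}
The singularities of the right-hand side are removable.
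\end{theorem}

\begin{proof}
Let $T=t+t'$ with $t,t'>0$. The case $n=2$ of~\eqref{eq.def} reads
\[
\delta(m)Z(T,m)=\int_\Sigma K_t(k)\,K_{t'}(k^{-1}zm)\,d\sigma .
\]
The point $zm$ lies on the boundary of $G^+$. We approach it by the points $g_\e=zm\,e^{-\e e}\in G^+$, $0<\e\le1$, and find the asymptotics of $K_T(g_\e)$ in two ways.

First apply~\eqref{eq.CK}, with $k'=e^{bf}k$, $k\in\Sigma$. The domain of integration is given by $D:=1+\e b>0$. In $SL_2$ we have
\[
e^{-bf}e^{-\e e}=u\,e^{-(b/D)f},\qquad u=\begin{pmatrix}D^{-1}&-\e\\0&D\end{pmatrix}.
\]
Since $-b+b/D=-\e b^2/D$, it follows from~\eqref{eq.equiv} that
\begin{equation}\label{eq.first}
K_T(g_\e)=\int_{D>0}e^{-\e b^2/D}\,db\int_\Sigma K_t(k)\,K_{t'}(k^{-1}zm\,u)\,d\sigma .
\end{equation}
The $SL_2$ part of the body of $k^{-1}zm\,u$ is
\[
\begin{pmatrix}0&De^{-x}\\-D^{-1}e^{x}&\e e^x\end{pmatrix},
\]
which has $c\ge0$. By~\eqref{eq.comp}, the coefficients of the second propagator are therefore bounded by a power of $e^{|x|}(D+D^{-1})$, uniformly in $\e$. The first propagator is rapidly decreasing on $\Sigma$. Hence the inner integral in~\eqref{eq.first} is bounded by a power of $D+D^{-1}$, and it tends to $\delta(m)Z(T,m)$ as $u\to1$.

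Substitute $b=b'/\sqrt\e$. Then
\[
\frac{\e b^2}D=\frac{b'^2}D=\frac{D+D^{-1}-2}\e\ \ge\ \frac12(D+D^{-1}-2)+\frac{b'^2}{2(1+|b'|)}\,.
\]
So the dominated convergence theorem applies, and
\begin{equation}\label{eq.lim}
\lim_{\e\to0}\sqrt\e\,K_T(g_\e)=\sqrt\pi\,\delta(m)Z(T,m).
\end{equation}

Next use the definition~\eqref{eq.K}. The point $g_\e$ belongs to the body and has $c=-1$, $r=2/\e$. Parametrize the line $c'\in i\RR$ by $c'=\cosh v$, $v\in\RR+i\pi/2$. Then
\[
K_T(g_\e)=\frac{re^r}{2\pi i}\int_{\RR+i\pi/2}v\,E_T(v,m)\,e^{r\cosh v}\,dv .
\]
The function $E_T$ is entire in $v$, with Gaussian decay in horizontal strips. Also $\mathrm{Re}\cosh v\le0$ for $\pi/2\le\mathrm{Im}\,v\le\pi$. So we can move the contour up to $\RR+i\pi$:
\[
K_T(g_\e)=\frac r{2\pi i}\int_\RR(v+i\pi)\,E_T(v+i\pi,m)\,e^{-r(\cosh v-1)}\,dv .
\]
By Laplace's method, $\sqrt\e\,K_T(g_\e)\to\sqrt\pi\,E_T(i\pi,m)$. Comparing with~\eqref{eq.lim}, we obtain
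\[
\delta(m)Z(T,m)=E_T(i\pi,m).
\]
At $v=i\pi$, the last product in~\eqref{eq.E} equals
\[
\prod_\mu\frac{2\cos(\mu(y')/2)}{\pi+\mu(y')}
=\Bigl(\frac2\pi\Bigr)^{\NN}\prod_{j=1}^l\frac{\cos^2(\mu_j(y')/2)}{1-\mu_j(y')^2/\pi^2}\,.
\]
Division by $\delta(m)=\delta(e^{y'})$ gives~\eqref{eq.Z}. The factors with $\mu_j$ in~\eqref{eq.Z} are entire, and the poles coming from the roots $\alpha$ cancel as in Section~\ref{sub.body}.
\end{proof}

In particular, $Z(T,m)$ extends continuously to all $m\in M$. The same proof applies to $\g=\mathfrak{sl}_2$ and gives $T^{-3/2}e^{\pi^2/T}$, which is the result of~\cite{BLW} up to normalization.

\begin{Rem}
Formula~\eqref{eq.Z} is the Duistermaat--Heckman formula for $\OO$. Its terms correspond to the curves $\exp t\bigl(e-(\pi/T)^2f+y'/T\bigr)$, on which $H=(|y'|^2/2-\pi^2)/T$. The other factors are the regularized one-loop determinants of~\cite[\S2.2]{HST}. Any local definition of a path integral leaves a factor $e^{\mathrm{const}\cdot T}$ to be chosen. The theorem shows that the choice in~\eqref{eq.S} is the one for which the stationary phase approximation has no corrections.
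\end{Rem}

\subsection{Expansion in characters. When the volume vanishes}
Let $\V(M)=\vol(M)/(2\pi)^{\dim M/2}$ be the normalized volume of $M$. Let $\chi_\nu$ be the irreducible character with highest weight $\nu$, and let $d(\xi)=\prod_{\alpha>0}(\xi,\alpha)/(\rho_M,\alpha)$. For $q\in[-\frac12,\frac12]^l$ put
\[
\mu_q=\sum_jq_j\mu_j,\qquad d\mathbf P(q)=\prod_j\frac\pi2\cos(\pi q_j)\,dq_j .
\]

\begin{coro}
\begin{multline}\label{eq.char}
Z(T,m)=\Bigl(\frac{\sqrt2}\pi\Bigr)^{\NN}\,\frac{T^{\NN-3/2}e^{\pi^2/T}}{\V(M)}\\
\times\sum_\nu\chi_\nu(m)\int d(\nu+\rho_M-\mu_q)\,e^{-T|\nu+\rho_M-\mu_q|^2/2}\,d\mathbf P(q).
\end{multline}
\end{coro}

\begin{proof}
The last product in~\eqref{eq.Z} equals $\int e^{i\mu_q(y')}d\mathbf P(q)$. Multiply~\eqref{eq.Z} by the Weyl denominator and apply Poisson summation. The polynomial $\prod_{\alpha>0}\alpha$ is harmonic, so the Fourier transform of $e^{-|y|^2/2T}\prod_{\alpha>0}\alpha(y)$ is a constant multiple of $T^{\dim M/2}d(\xi)e^{-T|\xi|^2/2}$. The Weyl character formula now gives~\eqref{eq.char}, up to a factor depending only on $M$. To find this factor, repeat the calculation with $\mu_q$ replaced by $0$, put $m=1$, and use the heat trace asymptotics $\sum_\nu d(\nu+\rho_M)^2e^{-T|\nu+\rho_M|^2/2}\sim\V(M)T^{-\dim M/2}$ as $T\to0$.
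\end{proof}

The substitution $k(t)\mapsto k(Tt)\,T^{h/2}$ makes the period equal to $1$ and turns the weight into $e^{-H/T}$. It is therefore natural to define the Liouville volume by
\[
\vol\OO:=\lim_{T\to\infty}Z(T,1).
\]
In finite dimensions, a nondegenerate critical point contributes to $\int e^{-H/T}dV$ with the factor $T^{\ind/2}$. In view of~\eqref{eq.Z}, the \emph{regularized index} of the orbit is $\ind\OO:=-\ind G$. One gets the same number by counting Fourier modes with zeta-regularization.

\begin{theorem}\label{th.index}
The volume $\vol\OO$ exists and is finite. It is nonzero if and only if $\ind\OO\ge0$. The nonzero values are
\[
\vol\OO=\begin{cases}
\dfrac1{\pi\hat q}\cot\dfrac\pi{2\hat q}&\text{for }\mathfrak{osp}(2|2),\\[8pt]
\dfrac{\sqrt2}{4\pi}&\text{for }\mathfrak{osp}(3|2),\\[6pt]
1&\text{for }\mathfrak{psl}(2|2).
\end{cases}
\]
In the first case $M$ is the $\hat q$-fold cover of $SO(2)$, with $\hat q$ even.
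\end{theorem}

\begin{proof}
The points $\mu_q$ fill a compact polytope. The terms of~\eqref{eq.char} for which $\nu+\rho_M$ lies outside it have an exponentially small sum as $T\to\infty$.

If $\ind G>0$, all the terms are of this kind. For $\m=\mathfrak{so}(\NN)$ and $V=\CC^\NN$ with $\NN\ge4$, which includes $D(2,1;\alpha)$, the polytope is the cube $[-\frac12,\frac12]^l$, while the first coordinate of $\nu+\rho_M$ is at least $\NN/2-1\ge1$. For $G(3)$ we have $|\nu+\rho_M|^2\ge|\rho_M|^2=7|\mu_1|^2$ and $|\mu_q|\le\frac32|\mu_1|$. For $F(4)$ we have $|\rho_M|^2=\frac{35}3|\mu_1|^2$ and $|\mu_q|\le2|\mu_1|$.

For $\mathfrak{osp}(2|2)$, the weights are $\nu=j\mu_1$ with $j\in\hat q^{-1}\ZZ$, and $\V(M)=2\sqrt\pi\,\hat q$. The coefficient of $\chi_\nu$ is
\[
\frac{T^{1/2}e^{\pi^2/T}}{2\pi^{3/2}\hat q}\int_{-1/2}^{1/2}e^{-T(j-q)^2/4}\cos(\pi q)\,dq .
\]
It tends to $\cos(\pi j)/(\pi\hat q)$ if $|j|<\frac12$, and to zero otherwise. The sum of these cosines is $\cot(\pi/2\hat q)$.

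In the two other cases $M=SU(2)$. Only $\nu=0$ contributes, and $\rho_M$ is an endpoint of the polytope. Write $\rho_M-\mu_q=u\mu_1$, so that $u\ge0$.

For $\mathfrak{osp}(3|2)$ we have $\rho_M=\mu_1/2$ and $\V(M)=16\sqrt\pi$. Here $d=2u$, and the density of $u$ is asymptotic to $\pi^2u/2$ near zero. The limit is
\[
\frac{2\sqrt2}{\pi^3}\cdot\frac{\pi^2}{16\sqrt\pi}\int_0^\infty u^2e^{-u^2/4}du=\frac{\sqrt2}{4\pi}\,.
\]

For $\mathfrak{psl}(2|2)$ we have $\rho_M=\mu_1=\mu_2$ and $\V(M)=2\sqrt\pi$. Here $d=u$, and the density is asymptotic to $\pi^4u^3/24$. The limit is
\[
\frac4{\pi^4}\cdot\frac{\pi^4}{48\sqrt\pi}\int_0^\infty u^4e^{-u^2/4}du=1 .\qedhere
\]
\end{proof}

\subsection{The cases $\NN=2$ and $\NN=4$}
In these cases we can write $Z$ as the Laplace transform of a density of states. Put $\phi=\mu_1(y)$, so that $|y|^2=2\phi^2$. We use the identity
\[
T^{-3/2}e^{\pi^2/T}=\pi^{-3/2}\int_0^\infty\sinh(2\pi\sqrt E)\,e^{-TE}dE .
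\]

\begin{example}
For $\mathfrak{osp}(2|2)$, Theorem~\ref{th.vol} gives the formula of Stanford and Witten~\cite{SW},
\[
Z=\sum_{\phi'\in\phi+2\pi\hat q\ZZ}\frac{2\cos(\phi'/2)}{\pi^2-\phi'^2}\;e^{(\pi^2-\phi'^2)/T}.
\]
Differentiation in $T$ removes the denominators. Apply Poisson summation to the derivative, and integrate back using the limits found in the proof of Theorem~\ref{th.index}. The result is $Z=\hat q^{-1}\sum_{j\in\hat q^{-1}\ZZ}e^{ij\phi}Z_j$, where, with $E_\pm=\frac14(j\pm\frac12)^2$,
\[
Z_j=\frac{\cos\pi j}\pi\,\mathbf 1_{|j|<1/2}
+\frac1{2\pi^2}\sum_\pm\int_{E_\pm}^\infty\frac{\sinh(2\pi\sqrt{E-E_\pm})}E\,e^{-TE}dE .
\]
\end{example}

\begin{example}
For $\mathfrak{psl}(2|2)$, Theorem~\ref{th.vol} gives~\eqref{eq.n4}, which is the formula of~\cite{HITZ}. Now the second derivative in $T$ has no denominators. Denote by $[n]=\sin n\phi/\sin\phi$ the character of dimension $n$. Proceeding as before, we get
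\begin{multline*}
Z=1+\frac1{2\pi^2}\sum_{n\ge1}n\bigl([n+1]+2[n]+[n-1]\bigr)\\
\times\int_{n^2/4}^\infty\frac{\sinh(2\pi\sqrt{E-n^2/4})}{E^2}\,e^{-TE}dE .
\end{multline*}
So the spectral measure is positive in each spin. It has an atom at $E=0$ in spin zero, and it has no mass on the interval $0<E<\frac14$.
\end{example}

\section{Conclusions. Open questions}\label{sec.concl}

The superconformal orbits have volumes that can be defined and calculated exactly. Two features of the finite-dimensional theory persist for them: the index gives the scaling exponent, and its sign decides whether the Liouville volume vanishes. For $\NN=2$ and the small $\NN=4$, this volume is the ground state degeneracy of the physics literature.

Our integral is defined by its Gaussian form in charts, and only for cylinder functions. We have not characterized it by quasi-invariance under superconformal transformations, as was done for the Virasoro orbit in~\cite{BLW}. It would be interesting to do so for the linear superconformal algebras. Also, the last step in the proof of Theorem~\ref{th.index} goes through the list of superalgebras. In finite dimensions, the nonvanishing of a volume is equivalent to a splitting property of representations~\cite{SSV}. One may ask whether Theorem~\ref{th.index} has a similar meaning for the representations of superconformal algebras.

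\appendix

\section{The heat kernel of the complex supergroup}\label{sec.heat}

Here we prove Proposition~\ref{pr.heat}. We repeatedly use a standard consequence of the maximum principle, which we call \emph{division}. If $g\not\equiv0$ is a fixed holomorphic function on a connected manifold, then the supremum of a holomorphic function $F$ on a compact set is at most a constant times the supremum of $gF$ on a neighborhood of that set.

\subsection{The function on the body}\label{sub.body}
For $y\in\mathfrak t_\CC$ we read $|y|^2$ as $(y,y)$. The series~\eqref{eq.E} defines a meromorphic function on $\CC\times\mathfrak t_\CC$. It is even in $v$ and invariant under $\Lambda$ and the Weyl group. Its poles are at most simple and lie on the hyperplanes $\alpha(y)\in2\pi\ZZ$. Since the function is invariant under the reflections in these hyperplanes, there are in fact no poles. So $E_t$ is a holomorphic function on $\CC\times M_\CC$, central in $m$. Consequently
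\[
\Phi_t^0=\frac v{\sinh v}\,E_t(v,m)
\]
is a holomorphic class function on the body of $\mathcal U$.

Multiply~\eqref{eq.E} by the Weyl discriminant $\prod\sin^2(\alpha/2)$, estimate term by term, and use division. This gives, with some constant $C_0$,
\begin{equation}\label{eq.bound}
|E_t(v,m)|\le C_0\,t^{-\varkappa/2}\exp\Bigl(C_0|v|+\frac{C_0-(\mathrm{Re}\,v)^2}t\Bigr)
\end{equation}
for $|\mathrm{Im}\,v|\le4$, for $t$ bounded above, and for $m$ in a compact subset of $M_\CC$.

\subsection{Extension in the odd directions}
For $g=se^y$ in the body of $G_\CC$, put
\[
\Theta(g)=\det\bigl(\Ad g-1\mid\g_{\bar1}\bigr)=\prod_\mu2\bigl(\cos\mu(y)-c\bigr).
\]
Consider the algebraic map $(\xi,g)\mapsto e^\xi ge^{-\xi}$, where $\xi\in\g_{\bar1}$ and $g$ is in the even subgroup. It is the identity on the bodies, and its differential is invertible where $\Theta\ne0$. So it is an isomorphism there, and we define
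\[
\Phi_t(e^\xi ge^{-\xi})=\Phi^0_t(g).
\]
Every point of $G_\CC$ is a product $e^\xi g$, so $\Phi_t$ is invariant under conjugation. By construction,
\begin{equation}\label{eq.theta}
\text{each component of $\Phi_t$ has the form }\ \Theta^{-j}\,\mathcal A\,\Phi^0_t ,
\end{equation}
where $\mathcal A$ is an algebraic differential operator independent of $t$.

We must show that there are no poles at $\Theta=0$. As in the theory of invariant polynomials on Lie superalgebras~\cite{Ser}, this reduces to a calculation with one isotropic root.

Call $m$ generic if it is conjugate to $e^y$, where $e^{i\alpha(y)}\ne1$ for all roots and $e^{i\mu(y)}\ne e^{i\mu'(y)}$ for all weights $\mu\ne\mu'$. The function $\Theta$ is a polynomial in $c$ with a constant leading coefficient. So its zeros with nongeneric $m$ form a set of codimension at least two. By the Hartogs theorem it suffices to consider a zero $g=se^y$ with generic $e^y$. Near such a point each term of the series for $\Phi_t^0$ is a holomorphic invariant function. By~\eqref{eq.theta} and division, it suffices to show that the extension of each term is holomorphic.

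Consider the term with the index $y'$, and put $X'=\log s+y'$, using the principal logarithm. Suppose first that $\ad X'$ has no eigenvalue in $2\pi i\ZZ\setminus\{0\}$. Then $\exp$ is a local isomorphism at $X'$. In the exponential coordinates, the term is the restriction of the holomorphic invariant function
\begin{equation}\label{eq.exp}
t^{-\varkappa/2}\,\Ber\Bigl(\frac{\sinh(\ad X/2)}{\ad X/2}\Bigr)^{-1/2}e^{-(X,X)/2t}.
\end{equation}
If $c=1$, all the terms are of this kind.

Otherwise $c=\cos\mu(y)\ne\pm1$ for a weight $\mu\ne0$. We may assume that $s=e^{vh}$ and $e^{v+i\mu(y)}=1$. Let $\h=\CC h\oplus\mathfrak t_\CC$, and let $\beta$ be the isotropic root $vh+y\mapsto v+i\mu(y)$. By genericity, the centralizer of $g$ is $\mathfrak z=\h\oplus\g_\beta\oplus\g_{-\beta}$. The map
\[
(X_1,X_2)\mapsto e^{X_1}ge^{X_2}e^{-X_1},\qquad X_1\in\mathfrak z^\perp,\quad X_2\in\mathfrak z,
\]
is a local isomorphism. So an invariant function is holomorphic at $g$ if it is holomorphic on $g\exp\mathfrak z$.

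Let $Y\in\h$ and $\xi_\pm\in\g_{\pm\beta}$. The vector $h_\beta$ dual to $\beta$ is central in $\mathfrak z$, and $[\g_{\pm\beta},\g_{\pm\beta}]=0$. Hence conjugation by $\exp\bigl((\xi_+-\xi_-)/\beta(Y)\bigr)$ takes $Y+\xi_++\xi_-$ to $Y+(\xi_+,\xi_-)h_\beta/\beta(Y)$. If $F(Y)$ is the value of our term at $ge^Y$, its extension to $\mathfrak z$ is therefore
\[
\sum_{j=0}^{\dim\g_\beta}\frac{(\xi_+,\xi_-)^j}{j!\,\beta(Y)^j}\;\partial_{h_\beta}^jF(Y).
\]
The terms with $\beta(X')=0$ are covered by~\eqref{eq.exp}. For the others, $\beta(X')\in2\pi i\ZZ\setminus\{0\}$, and the last product in~\eqref{eq.E} makes $F(Y)$ divisible by $\beta(Y)^{\dim\g_\beta}$. As $\partial_{h_\beta}\beta=0$, the above sum is holomorphic. This proves that $\Phi_t$ is holomorphic on $\mathcal U$.

\subsection{The heat equation}
We need Berezin's formula for the radial part of $\Omega$; see~\cite{Ber}. We recall a proof which also covers the multiple roots of $\mathfrak{psl}(2|2)$. For $X=vh+y\in\h$ put
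\[
\DD(X)=\frac{\sinh v\,\prod_{\alpha>0}\sin(\alpha(y)/2)}{\prod_\mu\sinh\frac12(v+i\mu(y))}\,,\qquad
\rho(X)=\rho_0v+i\rho_M(y).
\]
These are the Weyl denominator and the Weyl vector of $\g$, and $(\rho,\rho)=\frac12\rho_0^2-|\rho_M|^2$.

For an invariant function $F$, the functional $U\mapsto(UF)(e^X)$ on the enveloping algebra annihilates the twisted supercommutators $x_\beta U\mp e^{\beta(X)}Ux_\beta$, where $x_\beta$ is any root vector. Modulo these, $\Omega$ is congruent to an element of $U(\h)$ with coefficients rational in $e^X$. This element is the radial part $\mathcal R$. The formal supertrace of $e^XU$ on a Verma module annihilates the same supercommutators. For the highest weight $\nu-\rho$, the supercharacter is proportional to $e^\nu/\DD$, and $\Omega$ acts by $(\nu,\nu)-(\rho,\rho)$. Since $\nu$ is arbitrary,
\[
\mathcal R=\DD^{-1}\circ\Delta\circ\DD-(\rho,\rho),
\]
where $\Delta$ is the Laplacian of $\h$. Thus the radial part of $\LL$ is $\frac12\DD^{-1}\circ\Delta\circ\DD$.

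From $\mathcal R1=0$ we get $\Delta\DD=(\rho,\rho)\DD$. So the lowest homogeneous part $\varpi$ of $\DD$ is harmonic. It is a rational function of degree $\frac12(\varkappa-\dim\h)$. It follows that $t^{-\varkappa/2}\varpi(X)e^{-(X,X)/2t}$ satisfies the equation $\partial_t=\frac12\Delta$. But $\DD\Phi_t^0$ is a signed sum of translates of this function. Hence $\partial_t\Phi_t-\LL\Phi_t$ vanishes on the maximal torus. Being invariant, it vanishes on the body, and so everywhere. This proves (a).

\subsection{Behavior at infinity and for small time}
Fix $m$. The components of $\Phi_t$ of bounded order form a holomorphic map of $s$ into a finite-dimensional $SL_2(\CC)$-module, equivariant under conjugation. We may assume that this module is the space of binary forms of a given degree. In odd degree the map is zero, since $-1$ is central. In degree $2j$, its value at a regular semisimple $s$ is fixed by the centralizer of $s$. So it is proportional to the $j$th power of $s-s^{-1}$, regarded as a binary quadratic form. This power is nonzero for $s\ne\pm1$.

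The coefficient of proportionality is thus a holomorphic class function of $s\ne\pm1$. It equals a holomorphic function $\varphi(c,m)$, which can be read off at $s=\left(\begin{smallmatrix}2c&1\\-1&0\end{smallmatrix}\right)$. For large $|c|$, the function $\Theta$ is bounded away from zero and $|\mathrm{Re}\,v|=\log|c|+O(1)$. Now~\eqref{eq.theta}, \eqref{eq.bound} and the Cauchy inequalities give (b).

It remains to prove (c). The body of $X_\lambda$ is the product of $M$ and a conjugate of the set of positive Hermitian matrices in $SL_2(\CC)$. On it $v$ and $y$ are real and the entries of $s$ are $O(c)$. By~\eqref{eq.theta} and~\eqref{eq.bound}, for $t\le1$ and sufficiently large $c$ the components of $\Phi_t$ are bounded by a power of $c$ times $e^{-v^2/2t}$. So the integral over the complement of a large compact set tends to zero.

At a point of that compact set, all the exponents $v^2+|y'|^2/2$ in~\eqref{eq.E} are positive, with one exception: the term $y'=0$ at the unit. Leave this term out near the unit. Then, in a complex neighborhood of each point, the product of $\Phi_t^0$ with the Weyl discriminant tends to zero uniformly as $t\to0$. By~\eqref{eq.theta} and division, so do all the components of the extension.

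We are left with the function~\eqref{eq.exp} near the unit. In the exponential coordinates, $X_\lambda$ is the linear subspace of the vectors
\[
xh+ae+\lambda\bar af+Y+\eta+\zeta,\qquad x\in\RR,\quad a\in\CC,\quad Y\in\m .
\]
On its body $\frac12(X,X)=x^2+\lambda|a|^2+\frac12|Y|^2$ is positive definite. By our normalization of $d\sigma$, the function $e^{-(X,X)/2}$ has integral $1$ with respect to the volume element at the origin. The substitution $X\mapsto\sqrt t\,X$ has Berezinian $t^{\varkappa/2}$, which cancels the power of $t$ in~\eqref{eq.exp}. By dominated convergence the integral tends to $F_0(1)$. This completes the proof of Proposition~\ref{pr.heat}. \qed

\end{document}
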